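\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}

\title{Existence and Vanishing Dissipation Limit of Large Radial Stationary Solutions for the Inflow and Outflow Problems of Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radially symmetric stationary flows of a viscous, heat-conducting ideal gas outside a ball in $\R^n$, $n\ge3$, with inflow or outflow through the boundary. Earlier existence results require small data. We prove existence for all data, all $\gamma>1$ and all admissible transport coefficients, and uniqueness of the inflow solution in a physically relevant range of coefficients. We then let viscosity and heat conduction vanish together. A global phase-plane analysis shows that every outflow datum selects exactly one subsonic or choked Euler flow, which approximates the solutions uniformly once a boundary layer is added. Choking occurs on a set of data with nonempty interior. For supersonic inflow against a low pressure, the limit is the Euler flow with one standing shock.
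\end{abstract}

\tableofcontents

\section{Introduction}

We consider the full compressible Navier--Stokes equations in the exterior domain $\{x\in\R^n:|x|>1\}$, $n\ge3$:
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p=\delta\dv\mathbb T,\\
\bigl[\rho(e+\tfrac12|\bu|^2)\bigr]_t+\dv\bigl[\rho\bu(e+\tfrac12|\bu|^2)+p\bu\bigr]=\delta\dv(\kappa\nabla\theta+\mathbb T\bu).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $\bu$ and the temperature $\theta>0$, and $\mathbb T=\nu(\nabla\bu+\nabla\bu^T)+\lambda(\dv\bu)I$. The gas is ideal and polytropic, with pressure, internal energy and entropy
\[
p=R\rho\theta,\qquad e=c_v\theta,\qquad s=c_v\ln\theta-R\ln\rho,
\]
where $R>0$, $\gamma>1$, $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. The transport coefficients are constants with
\begin{equation}\label{coef}
\nu>0,\qquad 2\nu+n\lambda\ge0,\qquad \kappa>0,\qquad \mu:=2\nu+\lambda>0.
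\end{equation}
The factor $\delta\in(0,1]$ is included in order to study the limit $\delta\to0$.

For a radial flow, $\bu=u(r)x/r$ with $r=|x|$, we prescribe the far-field state
\begin{equation}\label{far}
(\rho,u,\theta)\to(\rho_+,0,\theta_+)\quad\text{as }r\to\infty,
\end{equation}
and one of the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
(\rho,u,\theta)|_{r=1}&=(\rho_-,u_-,\theta_-),&& u_->0\quad\text{(inflow)},\\
(u,\theta)|_{r=1}&=(u_-,\theta_-),&& u_-<0\quad\text{(outflow)}.
\end{aligned}
\end{equation}
Here $\rho_\pm,\theta_\pm>0$, and we write $p_+=R\rho_+\theta_+$. In the outflow problem the mass flux is one of the unknowns.

Stationary solutions are the natural candidates for the large-time state of such problems. On the half-line they are the boundary layer solutions, whose role was described by Matsumura \cite{Mat}. For the full system, layers of small amplitude were constructed by Qin and Wang \cite{QW} for inflow and by Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} for outflow. The smallness was recently removed by Wang, Yang and Yu \cite{WYY} for inflow and by Wang, Wang and Yu \cite{WWY} for outflow, through a global phase-plane analysis in the tradition of Gilbarg \cite{Gil}. On a bounded interval, Barker, Melinand and Zumbrun \cite{BMZ} proved existence for arbitrary data by a degree argument. For isentropic flow on an interval, Melinand and Zumbrun \cite{MZ} found that sonic layers appear generically in the inviscid limit.

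In the exterior of a ball, Hashimoto and Matsumura constructed radial stationary solutions for the barotropic system \cite{HM1} and then for \eqref{NS} with $n\ge3$ \cite{HM2}. Singular limits of these solutions were studied by Hashimoto \cite{Has}, for vanishing viscosity, and by Matsumura and Suzuki \cite{MS}, for vanishing heat conductivity; the latter paper also surveys the stability results. These constructions are perturbative: the boundary data must be close to the far-field state. To our knowledge, existence for large data has remained open.

The exterior problem is not a planar autonomous system. The momentum equation has no first integral, the coefficients depend on $r$, and both transport terms degenerate at infinity. There is also a physical obstacle. An inviscid gas cannot be drawn into the ball faster than a critical mass flux, at which the flow is sonic at the wall and is said to be \emph{choked}. Large-data estimates that are uniform in $\delta$ have to detect this restriction.

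In this paper we solve the existence problem with no restriction on the data, and we determine the limit $\delta\to0$ for all outflow data. The results are stated in terms of the Mach number $|u|/\sqrt{\gamma R\theta}$ and the longitudinal Prandtl number
\[
\Pr=\frac{\mu c_p}{\kappa}.
\]

The main idea comes from \cite{WWY}: a separatrix is continued globally, and its position is controlled by a comparison estimate for a quotient of temperature and velocity. Such quotients enter twice here. First, the energy equation is linear up to a coefficient that is a bounded fractional linear function of $\theta/u^2$. Together with the entropy inequality, this gives bounds independent of $\delta$. Second, a comparison estimate along the separatrix shows that the layer curves of \cite{WWY} belonging to different Euler flows never meet, whatever the Prandtl number. This is what makes the outflow limit unique.

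Several other ingredients are borrowed. The quantity $\kappa\theta+\mu u^2/2$ and the combination of entropy with degree theory appear in \cite{BMZ}. Our fixed-point map is modelled on the reformulation in \cite{HM2,MS}. The uniqueness proof adapts the sign counting for tridiagonal cooperative systems \cite{Smi}, and the non-crossing argument is of the type used for rotated vector fields \cite{Duf}.

Section~2 states the results. Section~3 contains the proofs and ends with the questions that remain open.

\section{Main Results}

Put $m=n-1\ge2$ and $'=d/dr$. A radial stationary solution of \eqref{NS} satisfies
\begin{equation}\label{st}
\begin{cases}
(r^m\rho u)'=0,\\[1mm]
r^{-m}(r^m\rho u^2)'+p'=\delta\mu\,(u'+mu/r)',\\[1mm]
\bigl[r^m\rho u\,(c_p\theta+\tfrac12u^2)\bigr]'=\delta\bigl[r^m(\kappa\theta'+\mu uu'+\lambda mu^2/r)\bigr]'.
\end{cases}
\end{equation}
By a \emph{solution} we mean a smooth triple $V=(\rho,u,\theta)$ on $[1,\infty)$, with $\rho,\theta>0$, that satisfies \eqref{st}, \eqref{far} and \eqref{bc}. Its \emph{mass flux} is the constant $j=r^m\rho|u|$.

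\begin{theorem}\label{T1}
Let $n\ge3$, $\gamma>1$, $0<\delta\le1$, and assume \eqref{coef}. Let $\rho_\pm,\theta_\pm>0$ and $u_-\ne0$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Existence.} There is a solution. Every solution satisfies
\[
|\rho-\rho_+|+|\theta-\theta_+|+r|u|\le Cr^{2-n},
\]
where $C$ depends only on the data and the coefficients.
\item \textbf{Uniqueness.} If $u_->0$, $\lambda\le0$ and $\Pr\le1$, the solution is unique.
\end{enumerate}
\end{theorem}

The limit $\delta\to0$ is described by the planar system
\begin{equation}\label{P}
\mu\dot U=U+\frac{R\theta}{U}-c,\qquad
\kappa\dot\theta=c_v\theta-\frac{U^2}{2}+cU-h
\end{equation}
in the quadrant $\Q=\{U>0,\ \theta>0\}$. Here $c$ and $h>0$ are parameters, and the dot denotes $d/d\tau$. The equilibria are given by
\[
c_p\theta+\frac{U^2}2=h,\qquad \phi(U):=\frac{\gamma+1}{2\gamma}U+\frac{\gamma-1}{\gamma}\,\frac hU=c.
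\]
The convex function $\phi$ has its minimum $c_*$ at $U_*=\sqrt{2h(\gamma-1)/(\gamma+1)}$. For $c\ge c_*$, the root $U_c\le U_*$ gives an equilibrium $E_c=(U_c,\theta_c)$, which is sonic if $c=c_*$ and subsonic otherwise. The only other possible equilibrium in $\Q$ is a supersonic one, $\widetilde E_c$. We set
\[
W_c=\{X\in\Q:\ \text{the backward orbit of }X\text{ stays in }\Q\text{ and tends to }E_c\}.
\]

An \emph{Euler flow} is a radial flow along which $r^m\rho u$, $c_p\theta+u^2/2$ and $s$ are constant. Take $h=c_p\theta_+$. For $c\ge c_*$, let $V_c^E$ be the Euler flow with $u<0$ that satisfies \eqref{far}, is subsonic for $r>1$, and has $(|u|,\theta)=E_c$ at $r=1$. Its mass flux is
\[
j(c)=\rho_+U_c\,(\theta_c/\theta_+)^{1/(\gamma-1)}.
\]
This flow exists and is unique because $\rho U$ is increasing in $U\in(0,U_*]$ when $h$ and $s$ are fixed. The largest flux is the choked value
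\[
j_*=j(c_*)=\rho_+\sqrt{\gamma R\theta_+}\,\Bigl(\frac2{\gamma+1}\Bigr)^{\frac{\gamma+1}{2(\gamma-1)}}.
\]

\begin{theorem}[Outflow limit]\label{T2}
Fix arbitrary data with $u_-<0$, and let $h=c_p\theta_+$.
\begin{enumerate}[label=(\alph*)]
\item The sets $W_c$, $c\ge c_*$, are pairwise disjoint and cover $\Q$. For $c>c_*$, the set $W_c$ is a graph over an interval of the $U$-axis.
\item Let $c$ be the parameter with $(|u_-|,\theta_-)\in W_c$. Let $(U,\theta)(\tau)$ solve \eqref{P} with this value at $\tau=0$, and define the boundary layer
\[
V^B(y)=\bigl(j(c)/U,\,-U,\,\theta\bigr)\big|_{\tau=-j(c)y},\qquad y\ge0.
\]
For any family of solutions $V^\delta$, the mass flux tends to $j(c)$ as $\delta\to0$, and
\begin{equation}\label{comp}
\sup_{r\ge1}\Bigl|V^\delta(r)-V_c^E(r)-V^B\Bigl(\frac{r-1}\delta\Bigr)+V_c^E(1)\Bigr|\longrightarrow0 .
\end{equation}
\item The limit is choked if and only if $(|u_-|,\theta_-)\in W_{c_*}$. This holds in particular whenever
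\[
u_-^2\ge\frac{2\gamma R\theta_+}{\gamma+1}\qquad\text{and}\qquad c_p\theta_-+\frac{u_-^2}2\le c_p\theta_+ .
\]
\end{enumerate}
\end{theorem}

For supersonic inflow data, let $p_\sharp$ be the stagnation pressure behind a standing normal shock with upstream state $(\rho_-,u_-,\theta_-)$; a formula is given in \eqref{stag}. It is larger than $p_-=R\rho_-\theta_-$.

\begin{theorem}[Inflow limit]\label{T3}
Fix arbitrary data with $u_->0$, and let $V^\delta$ be any family of solutions.
\begin{enumerate}[label=(\alph*)]
\item Every sequence $\delta\to0$ has a subsequence along which $V^\delta$ converges locally uniformly in $(1,\infty)\setminus\{r_s\}$, for some $r_s\in[1,\infty)$. The limit is a supersonic Euler flow on $(1,r_s)$ and a subsonic one on $(r_s,\infty)$, joined by a standing shock if $r_s>1$. It has mass flux $\rho_-u_-$, and its pressure tends to $p_+$ at infinity.
\item Suppose that $u_-^2>\gamma R\theta_-$, and that either $p_+\le p_-$, or $\Pr\le1$ and $p_+<p_\sharp$. Then $r_s>1$, the limit takes the value $(\rho_-,u_-,\theta_-)$ at $r=1$, and it is uniquely determined. The whole family converges.
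\end{enumerate}
\end{theorem}

\begin{remark}
For $n=3$ and Stokes' relation $\lambda=-2\nu/3$, the hypothesis of Theorem~\ref{T1}(b) reads $\nu c_p/\kappa\le3/4$. This holds for monatomic gases, and for air at room temperature.
\end{remark}

\begin{remark}
Up to a change of variables, \eqref{P} is the boundary layer system of \cite{WWY}. By \cite[Theorem 2.1(b)]{WWY}, the choking set $W_{c_*}$ consists of $E_{c_*}$, two curves issuing from it, and the open region between these curves and the axis $\theta=0$. Our proofs do not use this description.
\end{remark}

\begin{remark}
The limit in Theorem~\ref{T3}(b) is the classical transonic shock flow of Courant and Friedrichs \cite{CF}. The bound $p_+<p_\sharp$ is optimal, since a shock at $r_s>1$ produces a stagnation pressure below $p_\sharp$.
\end{remark}

\section{Proof of the Main Results}

\subsection{Reduction to a first-order system}

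Given a solution, put
\[
\sigma=\operatorname{sgn}u_-,\quad v=\frac1\rho,\quad U=|u|=\frac{jv}{r^m},\quad \eta=\frac\delta j,\quad z=\eta r^{m-1},\quad D=\sigma\eta r^m\frac d{dr}.
\]
Thus $D$ differentiates in the direction of the flow. The upstream end is $r=1$ for inflow and $r=\infty$ for outflow. We write $v_\pm=1/\rho_\pm$ and $s_\pm=s(\rho_\pm,\theta_\pm)$, and we note that
\begin{equation}\label{int}
\int_r^\infty\frac{dy}{\eta y^m}=\frac1{(m-1)z(r)} .
\end{equation}

The momentum flux $\Pi=p+\rho u^2-\delta\mu(u'+mu/r)$ satisfies $\Pi'=-m\rho u^2/r$, so it has a limit at infinity. Hence $u'+mu/r=\sigma jr^{-m}v'$ has a limit too, and this limit is zero because $v$ is bounded. Therefore
\begin{gather}
\Pi(r)=p_++mj^2\int_r^\infty v(y)\,y^{-2m-1}dy\ \ge p_+,\label{Pi}\\
\sigma\delta\mu jr^{-m}v'=\frac{R\theta}v+j^2r^{-2m}v-\Pi.\label{v}
\end{gather}
Let $c(r)=r^m\Pi/j$, so that $cU=\Pi v$, and let $Y=\kappa\theta+\mu U^2/2$. Integrating the energy equation, with a constant of integration $h$, we obtain
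\begin{equation}\label{Y}
DY=c_p\theta+\tfrac12U^2-h-\sigma\lambda mzU^2 .
\end{equation}
Equations \eqref{Pi}--\eqref{Y} give
\begin{align}
\mu DU&=U+R\theta/U-c-\sigma\mu mzU,\label{U}\\
\kappa D\theta&=c_v\theta-\tfrac12U^2+cU-h+2\sigma\nu mzU^2,\label{th}\\
c'&=m(c-U)/r.\label{c}
\end{align}
Conversely, \eqref{Pi}, \eqref{v} and \eqref{th} imply \eqref{st}.

Finally, let $S=s-\kappa D\theta/\theta$. The entropy balance is
\[
\sigma jS'=\delta r^m\Bigl(\frac{\kappa\theta'^2}{\theta^2}+\frac{2\nu(u'^2+mu^2/r^2)+\lambda(u'+mu/r)^2}{\theta}\Bigr),
\]
and the right side is nonnegative by \eqref{coef}. Computing the limit of $S$ from \eqref{th}, we get
\begin{equation}\label{S}
DS\ge0,\qquad S(\infty)=s_+-c_p+h/\theta_+ .
\end{equation}

\subsection{Uniform bounds}

Fix $B\ge1$ and assume
\begin{equation}\label{data}
B^{-1}\le\rho_\pm,\theta_\pm\le B,\qquad 0<|u_-|\le B,\qquad 0<\delta\le1.
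\end{equation}
In this subsection, constants depend only on $B,n,R,\gamma,\nu,\lambda,\kappa$.

\begin{proposition}\label{bounds}
Under \eqref{data}, every solution satisfies
\[
C^{-1}\le v,\theta\le C,\qquad |h|\le C(1+\eta),\qquad C^{-1}|u_-|\le j\le C|u_-| .
\]
\end{proposition}

We begin with a consequence of \eqref{Y}. Put
\[
H=1+\frac{\max\{h,0\}}{1+\eta},\qquad J_L=\{r\ge1:\ z(r)\le L(1+\eta)\}\quad(L\ge1).
\]
The interval $J_L$ contains $[1,L^{1/(m-1)}]$.

\begin{lemma}\label{LY}
\begin{enumerate}[label=(\roman*)]
\item $\sigma h\le C(1+\eta)$.
\item If $r,\bar r\in J_L$ and $r$ is upstream of $\bar r$, then $Y(r)\le C_L(Y(\bar r)+H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $\alpha=\theta/U^2$, equation \eqref{Y} reads
\[
DY=KY-h,\qquad K=\frac{2c_p\alpha+1-2\sigma\lambda mz}{2\kappa\alpha+\mu}.
\]
For all $\alpha>0$ we have $|K|\le C(1+z)$. There are also constants $k_0,z_0>0$ such that $K\ge k_0$ whenever $z\le z_0$.

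(i) Assume $\sigma h>0$ and let $d=\eta/(1+\eta)$. On $[1,1+d]$ we have
\[
Y'\le\frac CdY-\frac{\sigma h}{2^m\eta}.
\]
Since $Y(1)\le C$ and $Y(1+d)>0$, integration gives $\sigma hd/\eta\le C$.

(ii) Move upstream from $\bar r$. The part of $J_L$ where $z\le z_0$ is nonempty only if $\eta\le z_0$, and then $h\le CH$. On this part $Y$ decreases in the upstream direction whenever $Y>h/k_0$. On the rest of $J_L$ we have $(1+\eta)/C\le z\le L(1+\eta)$. There $\ln r$ ranges over an interval of length at most $C_L$, and
\[
-\sigma rY'=(h-KY)/z\le C(H+Y).
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds}]
\emph{Step 1. Upper bounds for inflow.} Here $j=\rho_-u_-\le C$, and $H\le C$ by Lemma~\ref{LY}(i). Let $r_1\ge1$ be the first radius at which $2\nu mz\ge1$. Then $z(r_1)$ is comparable to $1+\eta$. For $r\ge r_1$, \eqref{th} gives $\kappa D\theta\ge-h+\nu mzU^2$. By \eqref{int},
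\[
\kappa\theta(r)+\nu m\int_r^\infty\frac{U^2}y\,dy\le\kappa\theta_++\frac h{(m-1)z(r)},\qquad r\ge r_1 .
\]
It follows that $h\ge-C(1+\eta)$, that $\theta\le C$ on $[r_1,\infty)$, and that $U(r_2)\le C$ for some $r_2\in[r_1,2r_1]$. Lemma~\ref{LY}(ii) now gives $Y\le C$ on $[1,r_2]$. For $r\ge r_2$, \eqref{U} gives $\mu UDU\le U^2+C$, so $U\le C$ by \eqref{int} and Gronwall's inequality.

Thus $j^2r^{-2m}v=jUr^{-m}\le p_+/2$ for $r\ge r_3$. We may take $r_3=1$ if $j$ is below a fixed constant, and $r_3\le C$ otherwise. In both cases $v\le C$ on $[1,r_3]$, because $v(1)=v_-$ and $v=r^mU/j$. For $r\ge r_3$, \eqref{v} shows that $v'<0$ whenever $v>2R\sup\theta/p_+$. Hence $v\le C$.

\emph{Step 2. The mass flux for outflow.} Now $r=1$ is the downstream end, so Lemma~\ref{LY}(ii) gives
\begin{equation}\label{YH}
Y\le C_LH\quad\text{on }J_L .
\end{equation}
In particular $\theta\le CH$ and $v\le C\sqrt H/j$ on $[1,2]$, so that
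\[
\bar s:=\max_{[1,2]}s\le C\ln(2H)-R\ln j .
\]
By \eqref{S} we have $S\ge S(\infty)$, and hence
\[
\kappa\eta(\ln\theta)'\ge r^{-m}\bigl(s_+-c_p+h/\theta_+-\bar s\bigr)\quad\text{on }[1,2].
\]
Integrate, use $\theta(2)\le CH$, and divide by $1+\eta$. Since $h/(1+\eta)\ge H-C$ by Lemma~\ref{LY}(i), we find
\begin{equation}\label{Hs}
\frac H{\theta_+}\le C\ln(2H)+\frac{\bar s}{1+\eta}.
\end{equation}
If $j\ge1$, then $\eta\le1$ and \eqref{Hs} gives $H+\ln j\le C$. If $j\le1$, it gives $H\le C(1+|\ln j|)$. In either case
\begin{equation}\label{jH}
j\le C,\qquad jH\le C .
\end{equation}

\emph{Step 3. Upper bounds for outflow.} For $a\ge1$ and $T\ge\theta_+$ we have the implication
\begin{equation}\label{bar}
\theta\le T\text{ on }[a,\infty)\ \text{ and }\ 4Rj^2T<p_+^2a^{2m}
\quad\Longrightarrow\quad v<2RT/p_+\text{ on }[a,\infty).
\end{equation}
Indeed, \eqref{v} gives $v'>0$ at every point of $[a,\infty)$ where $v=2RT/p_+$, and $v_+$ lies below this level.

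Let $a_L=\max J_L\ge L^{1/(m-1)}$. Suppose that $\theta\le2\theta_+$ on $[a,\infty)$ for some $a\ge a_L$. If $L$ is large, \eqref{jH} and \eqref{bar} give $v\le4v_+$ there, and so $\Pi\le C$. By \eqref{th},
\[
\kappa D\theta\le c_v\theta+\Pi v-h\le C(1+\eta)\quad\text{on }[a,\infty),
\]
with $C$ independent of $L$. Hence $\theta(a)\le\theta_++C/L$ by \eqref{int}. Fix $L$ so large that this is at most $3\theta_+/2$. By continuity, starting from infinity, $\theta\le2\theta_+$ on $[a_L,\infty)$. With \eqref{YH} we get $\theta\le CH$ on $[1,\infty)$.

By \eqref{jH}, there is a constant $j_1>0$ such that for $j\le j_1$ the implication \eqref{bar} applies with $a=1$ and $T=CH$. In that case $v\le CH$ and $\bar s\le C\ln(2H)$, so \eqref{Hs} gives $H\le C$. If $j\ge j_1$, then $H\le C$ by \eqref{jH}. We then bound $v$ by \eqref{bar} for $r$ beyond a fixed radius, and by \eqref{YH} and $v=r^mU/j$ up to that radius. In both cases $v,\theta\le C$ and $|h|\le C(1+\eta)$.

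\emph{Step 4. Lower bounds.} For either sign of $u_-$ we now have $\Pi\le C$ and, by \eqref{th}, $|D\theta|\le C(1+\eta)$. At the upstream end $v$ and $\theta$ are prescribed, so $S\ge-C(1+\eta)$ there. By \eqref{S} this holds everywhere, and therefore
\[
\kappa D\ln\theta=s-S\le c_v\ln\theta+C(1+\eta).
\]
If $\eta\le1$, then $\theta$ decreases along the flow whenever it is below a fixed positive level. Since $\theta\ge B^{-1}$ at the downstream end, we get $\theta\ge C^{-1}$. If $\eta\ge1$, then $\sigma(\ln\theta)'\le Cr^{-m}$, and integration up to the downstream end gives the same bound.

By \eqref{v}, the function $v$ increases along the flow whenever $v<R\inf\theta/\sup\Pi$. Since $v\ge B^{-1}$ at the upstream end, $v\ge C^{-1}$. Finally, $j=|u_-|/v(1)$.
\end{proof}

\subsection{Existence and uniqueness}

Write $\|f\|_a=\sup_{r\ge1}r^a|f(r)|$.

\begin{lemma}\label{lin}
Let $k\ge k_0>0$ and $g$ be continuous and bounded on $[1,\infty)$, and let $0<|\epsilon|\le\epsilon_0$. Consider the equation $\epsilon r^{-m}f'+kf=g$.
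\begin{enumerate}[label=(\roman*)]
\item If $\epsilon<0$, there is exactly one bounded solution, and $|f(r)|\le k_0^{-1}\sup_{y\ge r}|g(y)|$.
\item If $\epsilon>0$ and $a>0$, every solution satisfies $\|f\|_a\le C(a,k_0,\epsilon_0)\,(|f(1)|+\|g\|_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) the nonzero homogeneous solutions are unbounded, and variation of constants expresses $f(r)$ as a weighted average of $g/k$ over $[r,\infty)$. In case (ii), compare $f$ with multiples of $\pm(r+2a\epsilon_0/k_0)^{-a}$.
\end{proof}

We rewrite \eqref{v} as
\begin{equation}\label{v2}
\sigma\delta\mu jr^{-m}v'+\frac{p_+}v(v-v_+)=\frac{R(\theta-\theta_+)}v+N[v],
\end{equation}
where $N[v]=j^2r^{-2m}v+p_+-\Pi$. If $v$ is bounded, then $N[v]=O(j^2r^{-2m})$.

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Absorbing $\delta$ into the coefficients, we may take $\delta=1$. Choose $B$ so that \eqref{data} holds. For outflow, set $v_-=v_+$ by convention. Let
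\[
\omega=|u_-|+|v_--v_+|+|\theta_--\theta_+| .
\]
With $q=-\sigma jh$, equation \eqref{th} becomes
\begin{equation}\label{th2}
\kappa r^m\theta'=q+F[v,\theta],\qquad F[v,\theta]=\sigma j\bigl(c_v\theta-\tfrac12U^2+\Pi v\bigr)+2\nu mr^{m-1}U^2 .
\end{equation}
By Proposition~\ref{bounds}, $|F|\le C|u_-|$. The conditions $\theta(1)=\theta_-$ and $\theta(\infty)=\theta_+$ then give $|q|\le C\omega$. Integrating \eqref{th2}, and applying Lemma~\ref{lin} to \eqref{v2}, we obtain
\begin{equation}\label{dec}
\|\theta-\theta_+\|_{m-1}+\|v-v_+\|_{m-1}\le C\omega
\end{equation}
for every solution. This proves the decay estimate.

Let $\mathcal X$ be the affine space of continuous pairs $(v,\theta)$ at finite distance
\[
\|v-v_+\|_{1/2}+\|\theta-\theta_+\|_{1/2}
\]
from the constant pair $(v_+,\theta_+)$. Let $\mathcal O$ be the open set on which this distance is less than $C_0$ and $\inf v,\inf\theta>1/C_0$. By Proposition~\ref{bounds} and \eqref{dec}, we can fix $C_0$ so that $\mathcal O$ contains $(v_+,\theta_+)$ and all solutions with data in \eqref{data}.

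For $(\bar v,\bar\theta)\in\overline{\mathcal O}$, define $\mathcal T(\bar v,\bar\theta)=(v,\theta)$ in three steps.
\begin{itemize}
\item Put $j=u_-/v_-$ for inflow, and $j=|u_-|/\bar v(1)$ for outflow.
\item Solve $\kappa r^m\theta'=q+F[\bar v,\bar\theta]$, with the unique constant $q$ for which $\theta(1)=\theta_-$ and $\theta(\infty)=\theta_+$.
\item Solve
\[
\sigma\mu jr^{-m}v'+\frac{p_+}{v_+}(v-v_+)=\frac{R(\theta-\theta_+)}{\bar v}+\frac{p_+(\bar v-v_+)^2}{v_+\bar v}+N[\bar v],
\]
with $v(1)=v_-$ for inflow, and with $v$ bounded for outflow.
\end{itemize}
The fixed points of $\mathcal T$ satisfy \eqref{v2} and \eqref{th2}, so they are solutions. As above, and since $m-1\ge1$,
\begin{equation}\label{Tb}
\|\theta-\theta_+\|_1+\|v-v_+\|_1\le C\bigl(\omega+\|\bar v-v_+\|_{1/2}^2\bigr).
\end{equation}
When $|u_-|$ is bounded away from zero, $v'$ and $\theta'$ are locally bounded as well. The range of $\mathcal T$ is then precompact in $\mathcal X$. By dominated convergence and this compactness, $\mathcal T$ is jointly continuous in $(\bar v,\bar\theta)$ and the boundary data. There is no fixed point on $\partial\mathcal O$. Hence the Leray--Schauder degree $\deg(I-\mathcal T,\mathcal O,0)$ is the same for all boundary data in \eqref{data} with a given sign of $u_-$.

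To compute it, take $(v_-,\theta_-)=(v_+,\theta_+)$. Choose a small ball in $\mathcal O$ centred at $(v_+,\theta_+)$, and then take $|u_-|$ sufficiently small. By \eqref{dec} all fixed points lie in this ball, and by \eqref{Tb} its closure is mapped into its interior. The degree is therefore $1$, and a solution exists for all data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Two inflow solutions have the same $j$. Put
\[
a=Y_1-Y_2,\qquad b=U_1-U_2,\qquad f=\Pi_2-\Pi_1,\qquad A=h_2-h_1 .
\]
Substituting $\kappa\theta=Y-\mu U^2/2$ in \eqref{Y} and \eqref{U}, and using \eqref{Pi}, we obtain
\[
\eta r^ma'=A+\frac{c_p}\kappa a+k_1b,\qquad b'=k_2a+k_3b+\frac f{\delta\mu},\qquad f'=mjr^{-m-1}b .
\]
Here $k_3$ is continuous, and
\[
k_1=(U_1+U_2)\Bigl(\frac{1-\Pr}2-\lambda mz\Bigr)\ge0,\qquad k_2=\frac R{\kappa\mu\eta r^mU_1}>0 .
\]
We have $a(1)=b(1)=0$, and $a,f\to0$ at infinity. Exchanging the solutions if necessary, assume $A\ge0$, and $f(1)\ge0$ if $A=0$.

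The cone $\{a,b,f\ge0\}$ is forward invariant, and $a$ and $f$ are nondecreasing in it. If $(a,b,f)$ ever lies in this cone, then $a=f=0$ from there on. In that case $b=0$ there and $A=0$, so the two solutions coincide. Suppose therefore that the cone is never reached. Then $f(1)<0$ and $A>0$.

Let $[1,r_*)$ be the maximal interval on which $f<0$. We claim that if $r\le r_*$ is finite and $b>0$ immediately to the left of $r$, then $a(r)>0$. Indeed, at the last zero $\bar r<r$ of $b$ we have $b'\ge0$ and $f<0$, so $a(\bar r)>0$. The first equation then shows that $a$ increases on $[\bar r,r]$.

If $r_*<\infty$, then $f(r_*)=0$ and $b(r_*)\ge0$, so $a(r_*)<0$. Either $b(r_*)>0$, or $b(r_*)=0$ and $b'(r_*)<0$. Both alternatives contradict the claim. Thus $f<0$ everywhere. Since $f\to0$, we have $b>0$, and hence $a>0$, at arbitrarily large radii. But $k_1b=O(r^{-m-1})$, so $\eta r^ma'\to A>0$. Together with $a\to0$, this forces $a<0$ for large $r$, a contradiction.
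\end{proof}

\subsection{Global analysis of the planar system}

Let $G=c_p\theta+U^2/2-h$. Along solutions of \eqref{P},
\begin{gather}
\mu U\dot U+\kappa\dot\theta=G,\qquad \mu U\dot U-(\gamma-1)\kappa\dot\theta=\gamma U\bigl(\phi(U)-c\bigr),\label{id}\\
\dot G=\frac{c_p}\kappa G+(1-\Pr)U\dot U,\label{G}\\
\mu\ddot U=\Bigl(1-\frac{R\theta}{U^2}\Bigr)\dot U+\frac RU\dot\theta,\qquad \kappa\ddot\theta=(c-U)\dot U+c_v\dot\theta.\label{dd}
\end{gather}
By \eqref{dd}, a common sign of $\dot U$ and $\dot\theta$ persists in forward time as long as $U\le c$. For $U\ge c$ we always have $\dot U>0$.

Put $\hat s=c_v\ln\theta+R\ln U$ and
\[
\mathcal S=\hat s-c_v+\frac{h+U^2/2-cU}\theta=\hat s-\frac{\kappa\dot\theta}\theta .
\]
Then $\mathcal S_U=\mu\dot U/\theta$ and $\mathcal S_\theta=\kappa\dot\theta/\theta^2$, so $\mathcal S$ increases strictly along nonconstant orbits. There are at most two equilibria. Hence a half-orbit contained in a compact subset of $\Q$ converges to one of them.

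The equilibria are the critical points of $\mathcal S$, and $\mathcal S=\hat s$ there. Consequently, along either branch of equilibria,
\begin{equation}\label{env}
d\hat s=\frac{dh-U\,dc}\theta .
\end{equation}
The ratio $U/\theta$ is larger at $\widetilde E_c$ than at $E_c$, and the two points merge at $c=c_*$. So, for fixed $h$ and wherever $\widetilde E_c$ exists,
\begin{equation}\label{gap}
\Delta(c):=\hat s(E_c)-\hat s(\widetilde E_c)\quad\text{is positive and strictly increasing.}
\end{equation}

The next proposition is the key step. The continuation of the two branches follows \cite{WWY}; the sign of $G$ along them is the new point.

\begin{proposition}\label{sep}
Let $c>c_*$. Then $W_c$ is the graph of a positive $C^1$ function $\Theta$ on an interval $(U_1,U_2)\ni U_c$, where $0\le U_1<U_2\le\infty$, and $\Theta\to0$ at each finite endpoint. On $W_c$, the function $G$ has the sign of $U-U_c$, and
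\begin{equation}\label{trans}
\mu U+\kappa\Theta'(U)>0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Continuation.} The Jacobian at $E_c$ has positive off-diagonal entries, and its determinant is $c_v(1-\gamma R\theta_c/U_c^2)/(\mu\kappa)<0$. Thus $E_c$ is a saddle, and $W_c$ is its unstable manifold, which has positive slope at $E_c$.

On the lower branch $\dot U,\dot\theta<0$ throughout, because $U<U_c<c$. There is no equilibrium with $U<U_c$, so this branch tends to $\partial\Q$. Since $\dot U<0$ implies $R\theta<cU$, we have $\theta\to0$ at its end.

On the upper branch $\dot U,\dot\theta>0$ while $U\le c$, and $\dot U>0$ afterwards. For $U>c$, \eqref{dd} gives $\ddot\theta<0$ wherever $\dot\theta=0$. Hence $\dot\theta$ has at most one zero, which we call the turning point. The slope $\dot\theta/\dot U$ is bounded when $U$ is bounded and $\theta$ is large, so there is no vertical asymptote. The branch cannot end at an equilibrium, since $G$ is positive and increasing on it while $U\le c$, and no equilibrium has $U\ge c$. So $\theta\to0$ if $U_2<\infty$.

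By \eqref{id}, the two remaining assertions hold on the lower branch, at $E_c$, and on the upper branch up to and including the turning point. Since $\mu U+\kappa\Theta'=G/\dot U$, it remains to prove that $G>0$ beyond the turning point. If $\Pr\le1$, this follows from \eqref{G}. If $\Pr>1$, we show that the turning point satisfies $U^2\ge2h$, which is enough.

\emph{Step 2. Comparison estimate for $\Pr>1$.} Let $w=c-U_c=R\theta_c/U_c$, and put
\[
a=\frac{U-U_c}w,\qquad b=\frac{R(\theta-\theta_c)}{w^2},\qquad \beta=\frac ba,\qquad \ell=\frac{U_c}w\in(0,\gamma),\qquad g=\frac\gamma{\gamma-1}.
\]
On the upper branch, \eqref{P} becomes
\begin{equation}\label{ba}
\frac{db}{da}=\frac{\Pr}g\,\frac{(a+\ell)\bigl((g-1)\beta+1-a/2\bigr)}{\beta+a+\ell-1},
\end{equation}
and the denominator is positive. The turning point $(a_t,b_t)$ satisfies
\begin{equation}\label{turn}
a_t^2-2a_t=2(g-1)b_t>0,
\end{equation}
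so $a_t>2$. Let $a_0=1$ if $g\le16$, and $a_0=2$ if $g>16$. We claim that $\beta>1/2$ for $0<a\le a_0$.

The initial slope is the positive root of
\[
\beta(\beta+\ell-1)=\frac{\Pr}g\,\ell\bigl((g-1)\beta+1\bigr).
\]
At $\beta=1/2$ the left side is smaller than the right side, so this root exceeds $1/2$. At a first point $a\le a_0$ with $\beta=1/2$ we would have $db/da\le1/2$. But there \eqref{ba} gives
\[
\frac{db}{da}>\frac{(a+\ell)(g+1-a)}{2g\,(a+\ell-1/2)},
\]
and the right side exceeds $1/2$ when $(a+\ell)(a-1)<g/2$. The last inequality is clear for $a\le1$. It also holds for $a\le2$ when $g>16$, since then $\ell<\gamma<16/15$. This proves the claim. As $b$ increases up to the turning point, we get $b_t>a_0/2$.

\emph{Step 3. Position of the turning point.} We have $2h=w^2(\ell^2+2g\ell)$. By \eqref{turn}, the desired inequality $(a_t+\ell)^2\ge\ell^2+2g\ell$ is equivalent to
\begin{equation}\label{goal}
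(g-1)b_t+a_t+(a_t-1)\ell\ge(g-1)\ell .
\end{equation}
Note that $(g-1)\gamma=g$. If $g>16$, then $b_t>1$, so the left side exceeds $g+1$, while the right side is less than $g$.

If $g\le16$, then $b_t>1/2$, and \eqref{turn} gives $a_t>1+\sqrt g$. It suffices to check
\[
\frac{g+1}2+\sqrt g\,(1+\ell)\ge(g-1)\ell\qquad\text{for }0\le\ell\le\gamma .
\]
This inequality is affine in $\ell$ and holds at $\ell=0$. At $\ell=\gamma>1$ it follows from $4\sqrt g\ge g-1$. Hence \eqref{goal} holds in both cases.
\end{proof}

\begin{proposition}\label{disj}
For fixed $h$ and $c>\bar c\ge c_*$, the sets $W_c$ and $W_{\bar c}$ are disjoint.
\end{proposition}

\begin{proof}
Let $\Theta$ describe $W_c$, and extend it by zero to a continuous function on $(0,\infty)$. Suppose that the two sets have a common point. Follow the backward orbit of this point for the parameter $\bar c$, and put $Z=\theta-\Theta(U)$, so that $Z(0)=0$. At any zero of $Z$ the orbit lies on $W_c$. Subtracting the two vector fields there and using \eqref{trans}, we get
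\[
\dot Z=-\frac{c-\bar c}{\mu\kappa}\,\bigl(\mu U+\kappa\Theta'(U)\bigr)<0 .
\]
Hence $Z>0$ for all $\tau<0$, and so $\theta_{\bar c}\ge\Theta(U_{\bar c})$.

On the other hand, $G>0$ on the upper branch of $W_c$, so $U_2\ge\sqrt{2h}$. Therefore $U_c<U_{\bar c}\le U_*<U_2$. Since $G=0$ at $E_{\bar c}$ and $G>0$ at $(U_{\bar c},\Theta(U_{\bar c}))$, we get $\Theta(U_{\bar c})>\theta_{\bar c}$, a contradiction.
\end{proof}

\subsection{The interior limit}

Fix the data, and take solutions $V_k$ with $\delta_k\to0$. By Proposition~\ref{bounds}, $\eta_k\to0$, and $h_k$ and $S_k$ are uniformly bounded. By \eqref{c}, the functions $c_k$ are locally uniformly Lipschitz. Passing to a subsequence, and using Helly's theorem for $S_k$, we may assume that
\[
j_k\to j_0>0,\qquad h_k\to h_0,\qquad c_k\to c_0\ \text{locally uniformly},\qquad S_k\to S_0\ \text{pointwise}.
\]
The function $S_0$ is nondecreasing along the flow.

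Given $r_k\to r_0\in[1,\infty)$, consider the rescaled functions
\[
X_k(\tau)=(U_k,\theta_k)(r_k+\sigma\eta_kr_0^m\tau).
\]
Suppose first that $(r_k-1)/\delta_k\to\infty$. By \eqref{U} and \eqref{th}, a subsequence converges in $C^1_{\rm loc}(\R)$ to a solution $X$ of \eqref{P} with parameters $(c_0(r_0),h_0)$, and $X$ stays in a compact subset of $\Q$. If $r_k=1$, the same holds on the half-line $\sigma\tau\ge0$. In both cases
\begin{equation}\label{Sk}
S_k(r_k+\sigma\eta_kr_0^m\tau)\longrightarrow\mathcal S(X(\tau))+R\ln(r_0^m/j_0).
\end{equation}
The \emph{entropy} of an equilibrium at radius $r_0$ will mean $\hat s+R\ln(r_0^m/j_0)$. If the limit in \eqref{Sk} is a constant, then $X$ is an equilibrium with that entropy. By \eqref{gap}, there is at most one such equilibrium.

\begin{lemma}\label{inner}
We have $h_0>0$, and $c_0$ is strictly increasing with $c_0(1)\ge c_*$. There is $r_s\in[1,\infty)$, equal to $1$ for outflow, such that $(U_k,\theta_k)$ converges locally uniformly to $\widetilde E_{c_0(r)}$ on $(1,r_s)$ and to $E_{c_0(r)}$ on $(r_s,\infty)$. On each of these intervals the limit is an Euler flow with constant entropy $S_0$. Its pressure tends to $p_+$ at infinity.
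\end{lemma}

\begin{proof}
Let $r_0>1$ be a continuity point of $S_0$, and let $r_k\to r_0$. By monotonicity, the limit in \eqref{Sk} is $S_0(r_0)$. Hence $(U_k,\theta_k)(r_k)$ converges to the unique equilibrium $(U_0,\theta_0)(r_0)$ with that entropy. In particular $h_0>0$ and $c_0\ge c_*$. The discontinuities of $S_0$ are countable, so dominated convergence in \eqref{c} gives
\begin{equation}\label{c0}
c_0'=\frac mr(c_0-U_0)=\frac{mR\theta_0}{rU_0}>0\qquad\text{a.e.}
\end{equation}
Thus $c_0>c_*$ for $r>1$.

Let $f(r)$ be $S_0(r)$ minus the entropy of $E_{c_0(r)}$. At continuity points, $f$ equals $0$ or $-\Delta(c_0(r))$. On a compact subinterval of $(1,\infty)$, the gap $\Delta$ is at least some $\Delta_0>0$ wherever it is defined. Since $f$ is the sum of a continuous function and a function nondecreasing along the flow, it cannot fall by $\Delta_0$ over a sufficiently short downstream step. Therefore, if $f$ vanishes at one continuity point, it vanishes at all continuity points downstream. It does vanish for large $r$, because $U_0=O(r^{-m})$. This gives $r_s$.

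By \eqref{env} and \eqref{c0}, the entropy of the limit has derivative $-(U_0/\theta_0)c_0'+Rm/r=0$ on each of the two intervals. Hence $S_0$ is constant on each of them, and the first paragraph gives locally uniform convergence. Finally, the limit pressure is $p_++O(r^{-2m})$ by \eqref{Pi}.
\end{proof}

The mass, momentum and energy fluxes of the limit are continuous at $r_s$, and these are the Rankine--Hugoniot conditions. Lemma~\ref{inner} therefore proves Theorem~\ref{T3}(a).

\subsection{Outflow case: $u_-<0$}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1. The Euler flow.} At infinity the limit flow has pressure $p_+$ and temperature $h_0/c_p$. With $\xi=h_0/(c_p\theta_+)$, its entropy is therefore $S_0=s_++c_p\ln\xi$. On the other hand, \eqref{S} gives
\[
S_0\ge\lim S_k(\infty)=s_++c_p(\xi-1).
\]
Thus $\ln\xi\ge\xi-1$, which forces $\xi=1$. So $h_0=c_p\theta_+$ and $S_0=s_+$. The limit is $V_c^E$ with $c=c_0(1)$, and $j_0=j(c)$.

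\emph{Step 2. The boundary layer.} Take $r_k=1$. The limit $X(\tau)$, $\tau\le0$, starts at $(|u_-|,\theta_-)$ and converges to an equilibrium as $\tau\to-\infty$. By \eqref{Sk} and $S_k\ge S_k(\infty)$, the entropy of this equilibrium is at least $s_+$, which is the entropy of $E_c$. By \eqref{gap}, the equilibrium is $E_c$. Hence $(|u_-|,\theta_-)\in W_c$.

By Theorem~\ref{T1}, solutions exist for every boundary datum and every $\delta$. So the sets $W_c$ cover $\Q$. Together with Propositions~\ref{sep} and~\ref{disj}, this proves (a). It also shows that $c$ does not depend on the subsequence, so it suffices to prove \eqref{comp} along the subsequence already chosen.

\emph{Step 3. Uniform convergence.} We show that the expression in \eqref{comp} tends to zero at an arbitrary sequence of points $r_k$. After extraction there are three cases.

If $(r_k-1)/\delta_k$ is bounded, the assertion follows from Step 2 and the continuity of $V_c^E$ at $r=1$.

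Suppose that $r_k\to r_0<\infty$ and $(r_k-1)/\delta_k\to\infty$. Fix $L>0$. For large $k$, the left side of \eqref{Sk} lies between $S_k(\infty)$ and $S_k(1+L\eta_k)$. The first tends to $s_+$. By Step 2, the limit of the second tends to $s_+$ as $L\to\infty$. So the limit in \eqref{Sk} is the constant $s_+$, and $(U_k,\theta_k)(r_k)\to E_{c_0(r_0)}$. Since $V^B(\infty)=V_c^E(1)$, the assertion follows.

Suppose finally that $r_k\to\infty$. Since $U_k=O(r^{-m})$, equation \eqref{Y} gives
\[
\eta_kr^mY_k'=h_k-\frac{c_p}\kappa Y_k+O(r^{-m-1})
\]
uniformly in $k$. Hence, for $r\ge a>1$,
\[
|Y_k(r)-\kappa h_k/c_p|\le|Y_k(a)-\kappa h_k/c_p|+Ca^{-m-1}.
\]
By Step 1, the first term on the right converges to a quantity of size $O(a^{-2m})$. Thus
\[
\limsup_{k\to\infty}\ \sup_{r\ge a}|\theta_k-\theta_+|\le Ca^{-m-1}.
\]
Lemma~\ref{lin}(i), applied to \eqref{v2}, gives the same bound for $v_k-v_+$. Letting $a\to\infty$ completes the proof of (b).

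\emph{Step 4. Choking.} The first statement of (c) follows from (b). If $c>c_*$, Proposition~\ref{sep} shows that every point of $W_c$ with $G\le0$ has $U\le U_c<U_*$. By (a), all points with $G\le0$ and $U\ge U_*$ therefore belong to $W_{c_*}$. This is the second statement.
\end{proof}

\subsection{Inflow case: $u_->0$}

Here $j=\rho_-u_-$ is fixed. For $c>c_*(h)$, the subsonic Euler flow that takes the value $E_c$ at $r=1$ has, at infinity, the pressure
\begin{equation}\label{stag}
P(c,h)=\frac{jR\theta_c}{U_c}\Bigl(\frac h{c_p\theta_c}\Bigr)^{\gamma/(\gamma-1)}>\frac{jR\theta_c}{U_c}.
\end{equation}
For supersonic data put $c_-=u_-+R\theta_-/u_-$ and $h_-=c_p\theta_-+u_-^2/2$. Then $p_\sharp=P(c_-,h_-)$. Since the pressure of an equilibrium is $j(c-U)$, we have $p_\sharp>p_-$. Up to an additive constant, $R\ln P=c_p\ln h-\hat s(E_c)$, so \eqref{env} gives
\[
R\,d\ln P=\Bigl(\frac{c_p}h-\frac1{\theta_c}\Bigr)dh+\frac{U_c}{\theta_c}\,dc .
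\]
Thus $P$ is increasing in $c$ and decreasing in $h$.

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Take $r_k=1$ and write $c=c_0(1)$. The limit $X(\tau)$, $\tau\ge0$, starts at $(u_-,\theta_-)$ and converges to an equilibrium. We show that it is constant.

Suppose not. We have $U<c$ throughout, since otherwise $U$ would stay above $c$, where there is no equilibrium. If $\dot U\dot\theta\ge0$ at some time, then by \eqref{dd} the two derivatives have a common sign afterwards, and $|\dot\theta|$ grows exponentially. This is impossible, so $\dot U\dot\theta<0$ for all $\tau\ge0$.

If $\dot U>0>\dot\theta$, then $\phi(U)>c$ by \eqref{id}, so $U$ increases to the smaller root $U_c$. The Mach number then increases to a limit that is at most $1$. This contradicts $u_-^2>\gamma R\theta_-$.

If $\dot U<0<\dot\theta$, then $\phi(U)<c$. So $c>c_*$ and $X\to E_c$. By \eqref{Sk} and monotonicity, $S_0$ is at least the entropy of $E_c$ on $(1,\infty)$. Lemma~\ref{inner} and \eqref{gap} then give $r_s=1$, whence $p_+=P(c,h_0)$. Since $\theta/U$ increases along $X$, \eqref{stag} gives $p_+>p_-$.

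In this last case, suppose in addition that $\Pr\le1$. By \eqref{G}, the function $\exp(-c_p\tau/\kappa)\,G$ is nonincreasing, and it tends to zero. So $G\ge0$ at $\tau=0$, that is, $h_0\le h_-$. Also $c>c_-$, because $\dot U(0)<0$. The monotonicity of $P$ gives $p_+>p_\sharp$. Both alternatives in the hypothesis are thus contradicted.

Hence $X$ is constant, and $(c_0(1),h_0)=(c_-,h_-)$. If $r_s=1$, then $p_+=p_\sharp$, which is excluded. So $r_s>1$, and on $[1,r_s)$ the limit is the supersonic Euler flow determined by the boundary data. The entropy behind the shock is $s_-+\Delta(c_0(r_s))$. It must equal the entropy of the state with temperature $h_-/c_p$ and pressure $p_+$. By \eqref{gap} and \eqref{c0}, this determines $r_s$, and with it the subsonic flow. The limit is therefore independent of the subsequence.
\end{proof}

We close with two remarks on the scope of the results.

\begin{remark}
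We have not proved uniqueness at fixed $\delta$ for the outflow problem, nor for the inflow problem when $\lambda>0$ or $\Pr>1$. Theorem~\ref{T2} shows that any two families of outflow solutions become uniformly close as $\delta\to0$. For inflow data outside Theorem~\ref{T3}(b), the limit is obtained only along subsequences. The case $n=2$ is not covered, since the integral \eqref{int} then diverges.
\end{remark}

\begin{remark}
The time-asymptotic stability of these large solutions is not addressed here. By Theorems~\ref{T2} and~\ref{T3}, for small $\delta$ they may contain a large boundary layer, a sonic layer or a strong shock, so the perturbative stability theory does not apply to them directly.
\end{remark}

\end{document}
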